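# Parabolic equations with measure initial data in fully anisotropic Orlicz spaces: the sharp range of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_t u-\operatorname{div}A(t,\nabla u)=f\in L^1$ with an arbitrary finite signed measure as initial datum. The ellipticity of the odd vector field $A$ is governed by a fully anisotropic $N$-function with growth indices $2\le p\le q$. The field need not be homogeneous or have a potential, and it is only measurable in time. We prove existence, uniqueness and stability under narrow convergence of the data when $q/p<N/(N-1)$. In the isotropic case no bound on $q/p$ is needed.

The bound is sharp. Whenever $q/p>N/(N-1)$, there is an autonomous, strictly convex energy whose gradient flow has a continuum of nonnegative, compactly supported solutions starting from the same Dirac mass.

The main tool is a rigidity theorem: two ordered solutions are constant in time at every point that remains on the boundary of their contact set.

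*Keywords:* measure data, anisotropic Orlicz spaces, uniqueness, fundamental solutions. *MSC:* 35K65, 35A02, 35R06.

## 1. Introduction

This paper finds the range of growth exponents in which parabolic equations with fully anisotropic Orlicz growth are well posed for measure initial data. The problem is

$$
\begin{cases}
\partial_t u-\operatorname{div}A(t,\nabla u)=f&\text{in }\Omega_T=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=\mu&\text{in }\Omega.
\end{cases}\tag{1.1}
$$

Here $N\ge2$, $\Omega$ is $\mathbb R^N$ or a bounded Lipschitz domain, $f\in L^1(\Omega_T)$, and $\mu$ is a finite signed measure on $\Omega$.

For $\mu\in L^1(\Omega)$, Chlebicka, Gwiazda and Zatorska-Goldstein [5] proved existence and uniqueness of renormalized solutions in very general Musielak–Orlicz spaces; see [4, 17] for later developments. Uniqueness for integrable data rests on the $L^1$ contraction. For a measure this argument has no starting point, since two solutions can have the same weak limit at $t=0$ without approaching each other in $L^1$.

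Existence for measure data under power growth goes back to [2, 11]. For the porous medium equation, Pierre [20] proved uniqueness by means of Newtonian potentials, which are not adapted to diffusion depending on the gradient. For the $p$-Laplacian, uniqueness of the solution starting from a Dirac mass is due to Kamin and Vázquez [14]; see also [16]. Fundamental solutions of anisotropic $p$-Laplace equations were constructed in [7, 12], and [12] proves their uniqueness when all exponents are equal.

In the elliptic case, De Filippis, Kuusi and Mingione [9] and Hara [13] recently proved uniqueness for general measures. Both proofs use homogeneity of the operator, exact or asymptotic. Fully anisotropic elliptic problems with measure data are studied in [1, 6].

Under general Orlicz growth there is no homogeneity. We show that uniqueness holds without it up to an explicit amount of anisotropy, and fails beyond that amount.

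### The operator

Let $M:\mathbb R^N\to[0,\infty)$ be convex, even and positive away from the origin. We assume that for some $2\le p\le q<\infty$,

$$
s^pM(\xi)\le M(s\xi)\le s^qM(\xi)\qquad(s\ge1,\ \xi\in\mathbb R^N).\tag{M}
$$

For $\lambda>0$, let $|\cdot|_\lambda$ be the norm with unit ball $\{M\le\lambda\}$. Put $\|\zeta\|_\lambda=\sqrt\lambda\,|\zeta|_\lambda$ and $\|\zeta\|_0=0$. The field $A:\mathbb R\times\mathbb R^N\to\mathbb R^N$ satisfies the following conditions.

**(A1)** $A$ is measurable in $t$ and odd in $\xi$.

**(A2)** There is $\Lambda\ge1$ such that for all $\xi,\eta,\zeta$, with $\lambda=\max\{M(\xi),M(\eta)\}$,

$$
\begin{aligned}
(A(t,\xi)-A(t,\eta))\cdot(\xi-\eta)&\ge\Lambda^{-1}\|\xi-\eta\|_\lambda^2,\\
|(A(t,\xi)-A(t,\eta))\cdot\zeta|&\le\Lambda\|\xi-\eta\|_\lambda\|\zeta\|_\lambda .
\end{aligned}
$$

For $M=|\xi|^p$ we have $\|\zeta\|_\lambda^2=\max\{|\xi|,|\eta|\}^{p-2}|\zeta|^2$, so (A2) is the usual $p$-Laplace structure. Taking $\eta=0$ gives, up to constants, the growth and coercivity conditions of [5].

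### Renormalized solutions

Let $S^f_{\tau,t}a$ be the value at time $t$ of the solution with datum $a\in L^1(\Omega)$ at time $\tau$. It is the $L^1$ limit of energy solutions with truncated data (Section 2.3). On bounded domains this is the renormalized solution of [5].

A **solution** of (1.1) is a family $u(t)\in L^1(\Omega)$, $0<t\le T$, with two properties.

**(R1)** $u(t)=S^f_{\tau,t}u(\tau)$ whenever $0<\tau<t\le T$.

**(R2)** $u(t)\to\mu$ narrowly as $t\downarrow0$, that is, against bounded continuous functions on $\Omega$.

No sign condition or approximation procedure is imposed at $t=0$.

**Theorem 1.1 (Well-posedness).** *Assume* (M), (A1), (A2). *Suppose that $M$ is radial, or that*

$$
\frac qp<\frac N{N-1}.\tag{1.2}
$$

*Then* (1.1) *has exactly one solution for every $f\in L^1(\Omega_T)$ and every finite signed measure $\mu$. Solutions with data $(\mu,f)$ and $(\mu',f')$ satisfy*

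$$
\|(u-u')^+(t)\|_1\le(\mu-\mu')^+(\Omega)+\int_0^t\|(f-f')^+\|_1\,ds.
$$

*If $\mu_j\to\mu$ narrowly and $f_j\to f$ in $L^1$, then $u_j(t)\to u(t)$ in $L^1(\Omega)$ for every $t>0$.*

In particular, solutions obtained by approximating the data do not depend on the approximation. The proof also gives the large-time behaviour, although in general no self-similar solution exists.

**Corollary 1.2.** *Under the same assumptions, let $\Omega=\mathbb R^N$ and $f=0$. Let $U$ be the solution with datum $\mu(\mathbb R^N)\delta_0$. Then $\|u(t)-U(t)\|_1\to0$ as $t\to\infty$.*

**Theorem 1.3 (Non-uniqueness).** *Let $p\ge2$ and $q/p>N/(N-1)$. There is $M$ satisfying* (M) *with the following property. For every $A$ satisfying* (A1), (A2) *and every $\Omega\ni0$ as above, problem* (1.1) *with $f=0$ and $\mu=\delta_0$ has a continuum of nonnegative solutions. For small $t>0$ they are Lipschitz in $x$ and have mass one, and their supports shrink to $\{0\}$ as $t\downarrow0$. Any two of them satisfy*

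$$
\lim_{t\downarrow0}\|u(t)-u'(t)\|_1=2 .
$$

The $N$-function in Theorem 1.3 is doubling and independent of $(t,x)$. Thus the uniqueness theorem of [5] cannot be extended even to a Dirac mass without a new restriction. For $p>2$, Theorem 1.1 also fails at $q/p=N/(N-1)$; see Remark 5.1.

**Examples.**

- Theorem 1.1 covers $A=b(t)g(|\xi|)\xi/|\xi|$ whenever $g$ is positive, $1\le sg'(s)/g(s)\le C$, and $b$ is measurable and bounded between positive constants.
- For every $M$ satisfying (M) there is a strictly convex $\Phi\simeq M$ such that $A=\nabla\Phi$ satisfies (A1), (A2); see the Appendix. Theorems 1.1 and 1.3 therefore apply to autonomous gradient flows.

Our hypotheses have limits. The field is independent of $x$, and the measure enters only through the initial condition. The operator $\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu)$ is not covered, because it degenerates on hyperplanes, although operators with the same growth are covered. We do not address the question in [5] about irregular dependence of $M$ on $(t,x)$.

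### The methods

Suppose that two solutions have the same initial trace but do not approach each other in $L^1$. We blow up at typical points of the defect, as in the elliptic arguments of [9, 13], now along ellipsoids adapted to $M$. The limits $U,V$ cross without dissipation, so $\max\{U,V\}$ is again a solution.

Theorem 3.1 then shows that $U$ is constant in time on the support of the defect. Its proof starts from Moser's logarithmic estimate [19]. It is related in spirit to the strong comparison principle for equations with a nonvanishing source [8], with $\partial_tU$ in the role of the source. A second blow-up produces a nontrivial nonnegative solution that vanishes at one point for all times. We exclude this by induction on the dimension. The a priori estimates use intrinsic scaling [10].

For the exponents $(q,p,\dots,p)$, condition (1.2) is the condition in [7] under which self-similar solutions spread in every direction. Beyond it, one direction is effectively frozen. In Theorem 1.3 two directions freeze alternately, and each passes information about the shape of the solution to the other. This information survives infinitely many alternations near $t=0$.

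### Organization of the paper

Section 2 contains the framework and Section 3 the rigidity theorem. Theorem 1.1 and Corollary 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

## 2. Analytical framework

### 2.1. Notation

In Sections 2–4 the dimension is any $n\in\{1,\dots,N\}$. Restricting $M$ to a subspace, and restricting and projecting $A$, preserves (M), (A1) and (A2). Constants depend on $n,p,q,\Lambda$ and on the indicated bounds. We write

$$
\sigma_u=A(t,\nabla u),\qquad d(\xi,\eta)=\|\xi-\eta\|_{\max\{M(\xi),M(\eta)\}}.
$$

For $\lambda\le\lambda'$, condition (M) and $p\ge2$ give

$$
\Big(\frac\lambda{\lambda'}\Big)^{1/p}|\zeta|_\lambda\le|\zeta|_{\lambda'}\le\Big(\frac\lambda{\lambda'}\Big)^{1/q}|\zeta|_\lambda,
\qquad
\|\zeta\|_\lambda\le\|\zeta\|_{\lambda'}\le\Big(\frac{\lambda'}\lambda\Big)^{1/2}\|\zeta\|_\lambda.\tag{2.1}
$$

**Lemma 2.1.** *With $C$ independent of $k$,*

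$$
d(\xi_0,\xi_k)\le C\sum_{i<k}d(\xi_i,\xi_{i+1}),\tag{2.2}
$$

$$
|(A(t,\eta)-A(t,\xi))\cdot(\theta-\xi)|\le C\big(d(\xi,\eta)^2+d(\xi,\theta)^2\big).\tag{2.3}
$$

*Proof.* For (2.2), assume $\lambda=M(\xi_0)\ge M(\xi_k)$ and $\xi_0\ne\xi_k$. Let $l$ be the first index with $|\xi_l-\xi_0|_\lambda\ge\frac14|\xi_k-\xi_0|_\lambda$. For $i<l$ we have $|\xi_i|_\lambda\ge\frac12$, hence $M(\xi_i)\ge2^{-q}\lambda$. Thus $d(\xi_i,\xi_{i+1})\ge c\|\xi_{i+1}-\xi_i\|_\lambda$, and we sum over $i<l$.

For (2.3), let $\lambda=\max\{M(\xi),M(\eta)\}$. The left side is at most $\Lambda d(\xi,\eta)\|\theta-\xi\|_\lambda$. If $\lambda\le2^q\max\{M(\xi),M(\theta)\}$, the last factor is at most $Cd(\xi,\theta)$. Otherwise $|\eta|_\lambda=1$ and $|\xi|_\lambda,|\theta|_\lambda\le\frac12$, so it is at most $2d(\xi,\eta)$. ∎

### 2.2. Rescaling

By John's theorem there are symmetric positive matrices $L_\lambda$ with

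$$
|\zeta|_\lambda\le|L_\lambda\zeta|\le\sqrt n\,|\zeta|_\lambda.
$$

We take them scalar if $M$ is radial. We call $M$ and $A$ **normalized** if $L_1=I$ is an admissible choice. Given $\lambda,h>0$ and $(t_0,x_0)$, the function

$$
\tilde u(t,x)=h^{-1}u\big(t_0+h^2t/\lambda,\ x_0+hL_\lambda x\big)\tag{2.4}
$$

solves the equation with $f=0$ whenever $u$ does, for

$$
\tilde M(\xi)=\lambda^{-1}M(L_\lambda^{-1}\xi),\qquad
\tilde A(t,\xi)=\lambda^{-1}L_\lambda^{-1}A(t_0+h^2t/\lambda,L_\lambda^{-1}\xi).
$$

These are normalized and have the same $p,q,\Lambda$. Masses are divided by $h^{n+1}\det L_\lambda$. The height and time associated with unit mass are

$$
h_\lambda=(\det L_\lambda)^{-1/(n+1)},\qquad t_\lambda=h_\lambda^2/\lambda.
$$

By (2.1) and $p\ge2$,

$$
t_{\lambda'}\le C(\lambda/\lambda')^{1/(n+1)}t_\lambda\qquad(\lambda\le\lambda').\tag{2.5}
$$

Let $M$ be normalized. Up to constants, the eigenvalues of $L_\lambda$ lie between $\lambda^{-1/p}$ and $\lambda^{-1/q}$. Consequently

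$$
|h_\lambda L_\lambda|\le C\lambda^{-\kappa}\quad(\lambda\ge1),\qquad
|(h_\lambda L_\lambda)^{-1}|\le C\lambda^{\kappa}\quad(\lambda\le1),\tag{2.6}
$$

where $\kappa=\frac1{n+1}\big(\frac nq-\frac{n-1}p\big)$. For radial $M$ we can take $\kappa=\frac1{(n+1)q}$. Either hypothesis of Theorem 1.1 gives $\kappa>0$ for all $n\le N$, and it is used only in this way.

For normalized $M$ and bounded $\lambda$ we have $c\sqrt\lambda|\zeta|\le\|\zeta\|_\lambda\le C|\zeta|$. Hence, for $\xi,\eta$ in a bounded set,

$$
|A(t,\xi)-A(t,\eta)|+|A(t,\xi)|\,|\xi-\eta|+(|\xi|+|\eta|)^{q/2}|\xi-\eta|\le Cd(\xi,\eta).\tag{2.7}
$$

### 2.3. Auxiliary results

#### Energy solutions

The closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_2+\|\nabla u\|_{L_M}$ is reflexive. The monotonicity method [18] gives a unique energy solution in $C([\tau,T];L^2)$ for square integrable data.

Testing with truncations gives the comparison principle and the $L^1$ contraction, which defines $S^f_{\tau,t}$ for integrable data. For $f=0$ it also gives the $L^\infty$ contraction and the estimates

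$$
\iint_{\{|u|<k\}}M(\nabla u)\le\Lambda k\|u(0)\|_1,\tag{2.8}
$$

$$
\int|u-v|(t)\,\psi\le\int|u-v|(0)\,\psi+\int_0^t\!\!\int(|\sigma_u|+|\sigma_v|)|\nabla\psi|.\tag{2.9}
$$

Here $\psi\ge0$ is smooth and $\nabla\psi$ has compact support. If $\psi\in C_c^\infty(\Omega)$, boundary conditions play no role in (2.9).

From now on $f=0$ unless stated otherwise. A **Cauchy solution** is an energy solution on $\mathbb R^n$ with a Lipschitz, integrable datum. Comparison with translates shows that its Lipschitz constant does not increase. Being continuous in $L^2$, it tends to zero at spatial infinity, locally uniformly in time. We can therefore compare it with any nonnegative, locally Lipschitz supersolution $v$, by testing with the compactly supported function $(u-v-\varepsilon)^+$.

#### Regular solutions

A **regular solution** is a continuous distributional solution with $\nabla u\in L^\infty_{\rm loc}$. For a unit vector $e$, put

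$$
w_\delta=\frac{u(t,x+\delta e)-u(t,x)}\delta,\qquad
H_\delta=\frac{d(\nabla u(t,x+\delta e),\nabla u(t,x))}\delta.
$$

Test the equation for $w_\delta$ with $(w_\delta-k)^+\psi^2$, where $\psi$ vanishes near the parabolic boundary. By (A2) and (2.7),

$$
\sup_t\int((w_\delta-k)^+)^2\psi^2+\iint_{\{w_\delta>k\}}H_\delta^2\psi^2
\le C\iint((w_\delta-k)^+)^2\big(|\nabla\psi|^2+|\psi\,\partial_t\psi|\big).\tag{2.10}
$$

For normalized operators, $C$ depends on $u$ only through a bound for $\nabla u$.

**Lemma 2.2.**

(a) *For a regular solution, the functions $H_\delta^2$, $\delta=2^{-k}$, are locally equi-integrable. Moreover $\nabla\sigma_u$ and $\partial_tu$ belong to $L^2_{\rm loc}$. So does $\nabla[g(\nabla u)]$ for every Lipschitz $g$ vanishing near the origin.*

(b) *Let $u_j$ be regular solutions for normalized operators $A_j$, with $u_j$ and $\nabla u_j$ locally uniformly bounded. Along a subsequence, $u_j\to u$ locally uniformly, $\nabla u_j\to\nabla u$ a.e., and $\sigma_{u_j}\rightharpoonup\sigma_u$. The limit is a regular solution for a normalized operator $A$, the weak-$*$ limit in time of $A_j$.*

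*Proof.* (a) Taking $k$ very negative in (2.10) bounds $H_\delta$ in $L^2_{\rm loc}$. The Sobolev assertions follow from (2.7) and the equation. Let $H$ be a weak limit of a subsequence of $H_{2^{-k}}$. Subdivide $[x,x+\delta e]$ dyadically, apply (2.2), and pass to the limit. This gives

$$
H_\delta(t,x)\le\frac C\delta\int_0^\delta H(t,x+se)\,ds.
$$

The right side converges in $L^2_{\rm loc}$, which proves equi-integrability.

(b) Along a subsequence, $M_j\to M$ locally uniformly. The fields $A_j$ are locally equi-Lipschitz in $\xi$, so we may assume that $A_j(\cdot,\xi)\to A(\cdot,\xi)$ weakly-$*$ for every $\xi$. Conditions (M), (A1), (A2) pass to the limit.

Bounded gradients and fluxes make $u_j$ uniformly $\frac12$-Hölder in time, so a subsequence converges locally uniformly. By (2.7) and the bound on $H_\delta$, the gradients are approximated in $L^2_{\rm loc}$ by their spatial mollifications, uniformly in $j$. Hence they converge strongly. Approximating $\nabla u$ by simple functions identifies the weak limit of the fluxes. ∎

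#### Kato's inequality

Let $u,v$ be regular solutions of the same equation. Multiply the equation for $u-v$ by $\min\{(u-v)^+/\varepsilon,1\}$ and let $\varepsilon\to0$. We obtain a Radon measure $D\ge0$, the **dissipation**, such that

$$
\partial_t(u\vee v)-\operatorname{div}A(t,\nabla(u\vee v))=-D.\tag{2.11}
$$

## 3. Stationarity on the boundary of the contact set

The following theorem is local and needs no restriction on $q/p$.

**Theorem 3.1.** *Let $u\le v$ be regular solutions in $I\times O$, where $I$ is an interval and $O$ is open. Put $\chi=\mathbf 1_{\{v>u\}}$.*

(i) *$\partial_t\chi\ge0$.*

(ii) *Suppose that every neighbourhood of $x_0\in O$ contains sets $O_0,O_1$ of positive measure such that $\chi=0$ a.e. on $I\times O_0$ and $\chi=1$ a.e. on $I\times O_1$. Then $u(\cdot,x_0)$ is constant on $I$.*

*Proof.* We may assume that the operator is normalized and both gradients are bounded. Write $W=v-u$, $\sigma=\sigma_u$ and $F=\sigma_v-\sigma_u$. Let $\beta(s)=1-((1-s)^+)^2$. For $\varepsilon=2^{-k}$, define

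$$
\chi_\varepsilon=\beta(W/\varepsilon),\qquad E_\varepsilon=\{0<W<\varepsilon\},\qquad
G_\varepsilon=\varepsilon^{-1}d(\nabla u,\nabla v)\mathbf 1_{E_\varepsilon}.
$$

Then $\chi_\varepsilon\to\chi$ and $\mathbf 1_{E_\varepsilon}\to0$ pointwise.

*Step 1: the logarithmic estimate.* Since $\partial_tW=\operatorname{div}F$, and $\nabla W=0$ a.e. on $\{W=0\}$,

$$
\partial_t\chi_\varepsilon=\operatorname{div}J_\varepsilon+K_\varepsilon,\qquad
J_\varepsilon=\varepsilon^{-1}\beta'(W/\varepsilon)F,\qquad
K_\varepsilon=2\varepsilon^{-2}F\cdot\nabla W\,\mathbf 1_{E_\varepsilon}.\tag{3.1}
$$

By (A2) and (2.7), $K_\varepsilon\simeq G_\varepsilon^2$ and $|J_\varepsilon|\le CG_\varepsilon$. Testing (3.1) with the square of a cutoff function bounds $G_\varepsilon$ in $L^2_{\rm loc}$. As $G_\varepsilon$ vanishes outside $E_\varepsilon$, it tends to zero in $L^1_{\rm loc}$. Hence $K_\varepsilon\to\partial_t\chi$ weakly-$*$ as measures. This proves (i).

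*Step 2: the flux.* By (2.7), $|\sigma|\,|\nabla\chi_\varepsilon|\le CG_\varepsilon\to0$ in $L^1_{\rm loc}$. Therefore $\nabla(\chi\sigma)=\chi\nabla\sigma$. For every direction $e$ it follows that

$$
\operatorname{div}(\chi\,\partial_e\sigma)=\partial_e\operatorname{div}(\chi\sigma)=\partial_e(\chi\,\partial_tu).\tag{3.2}
$$

*Step 3: the differentiated equation.* Let $w_\varepsilon$ and $Y_\varepsilon$ be the difference quotients of $u$ and $\sigma$ in direction $e$, with the same step $\varepsilon$. Then $\partial_tw_\varepsilon=\operatorname{div}Y_\varepsilon$. Together with (3.1), this gives

$$
\partial_t(\chi_\varepsilon w_\varepsilon)-\operatorname{div}(\chi_\varepsilon Y_\varepsilon+w_\varepsilon J_\varepsilon)
=w_\varepsilon K_\varepsilon-Y_\varepsilon\cdot\nabla\chi_\varepsilon-J_\varepsilon\cdot\nabla w_\varepsilon.
$$

Apply (2.3) to the last two terms. Here $\xi=\nabla u(t,x)$, and the other two points are $\nabla v(t,x)$ and $\nabla u(t,x+\varepsilon e)$. The absolute value of the right side is at most

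$$
C\big(K_\varepsilon+H_\varepsilon^2\mathbf 1_{E_\varepsilon}\big).
$$

The second term tends to zero in $L^1_{\rm loc}$ by Lemma 2.2(a). Also $Y_\varepsilon\to\partial_e\sigma$ and $w_\varepsilon\to\partial_eu$ in $L^2_{\rm loc}$. Passing to the limit and using (3.2), we obtain the inequality of measures

$$
\big|\partial_t(\chi\,\partial_eu)-\partial_e(\chi\,\partial_tu)\big|\le C\,\partial_t\chi.\tag{3.3}
$$

*Step 4: integration in time.* Fix $\theta\in C_c^\infty(I)$ and put

$$
g(x)=\int_I\chi\,\partial_tu\,\theta\,dt.
$$

By (i), $\chi(\cdot,x)$ has total variation at most one for a.e. $x$. Testing (3.3) with $\theta(t)\psi(x)$ therefore gives

$$
\Big|\int g\,\partial_e\psi\Big|\le C\big(\|\theta'\|_1+\|\theta\|_\infty\big)\|\psi\|_1.
$$

Thus $g$ has a locally Lipschitz representative. It vanishes a.e. on each $O_0$, so $g(x_0)=0$. On each $O_1$ it agrees a.e. with the continuous function $-\int_Iu\,\theta'\,dt$. Hence $\int_Iu(t,x_0)\theta'(t)\,dt=0$ for every $\theta$, which proves (ii). ∎

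## 4. The proof of well-posedness

We assume $\kappa>0$ throughout this section, except in Proposition 4.1(a).

### 4.1. Smoothing

**Proposition 4.1.** *Let $m,\lambda>0$ and $H=m^{1/(n+1)}h_\lambda$.*

(a) *For any $2\le p\le q$, a Cauchy solution with $\|u(0)\|_1\le m$ satisfies*

$$
M(\nabla u(t))\le\lambda,\qquad|u(t)|\le CH\qquad\text{for }t\ge CH^2/\lambda.\tag{4.1}
$$

(b) *Let $u$ be a regular solution in $(0,T)\times B_2$ for a normalized operator, with $\int_{B_2}|u(t)|\le m$ for all $t$. Then* (4.1) *holds in $B_1$ for all $\lambda\ge\lambda_0(m)$.*

*Proof.* We first prove the following claim for normalized operators and a small structural $\varepsilon>0$.

*If $M(\nabla u)\le1$ in $(-1,0)\times B_1$ and $\sup_t\int_{B_1}|u|\le\varepsilon$, then $M(\nabla u)\le\frac12$ in $(-\frac1{16},0)\times B_{1/4}$.*

The gradient bound gives $|u|\le C\varepsilon^{1/(n+1)}$. Testing with $u$ times a cutoff function yields

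$$
\int_{-1/4}^0\int_{B_{1/2}}M(\nabla u)\le C\varepsilon^{1/(n+1)}.\tag{4.2}
$$

Let $k_0=1/(4\sqrt n)$. Choose a Lipschitz map $g$ vanishing near zero, with $|g(\xi)|\le|\xi|$ and $g(\xi)=\xi$ for $|\xi|\ge k_0/2$. Put $G=g(\nabla u)$.

The matrix $\nabla G$ is symmetric a.e. on $\{|\nabla u|>k_0\}$. Indeed, fix $t$ and a point $x_0$ of this set at which $G(t,\cdot)$ is $L^2$-differentiable. Since $|\nabla u-G|\le C|G-G(t,x_0)|^2$, the curl-free fields

$$
y\mapsto r^{-1}\big(\nabla u(t,x_0+ry)-G(t,x_0)\big)
$$

converge in $L^1_{\rm loc}$ to $\nabla G(t,x_0)y$ as $r\to0$.

Let $w=\partial_eu$. On $\{w>k_0\}$, symmetry and (2.7) give $|\nabla w|=|\partial_eG|\le C\liminf H_\delta$ a.e., along a subsequence. By Fatou's lemma, (2.10) holds for $k\ge k_0$ with $w,|\nabla w|$ in place of $w_\delta,H_\delta$. These are the De Giorgi inequalities of a uniformly parabolic equation. The local maximum estimate [15, Chapter II] gives

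$$
\sup_{(-1/16,0)\times B_{1/4}}(w-k_0)^+\le C\|(w-k_0)^+\|_{L^2((-1/4,0)\times B_{1/2})}.
$$

By (4.2), the right side is at most $k_0$ for small $\varepsilon$. Taking $e=\pm e_i$ gives $|\nabla u|\le\frac12$, and the claim follows.

Now rescale by (2.4) with $h=(m/\varepsilon)^{1/(n+1)}h_\lambda$. The claim improves the bound $M(\nabla u)\le\lambda$ to $\lambda/2$, after a time $h^2/\lambda$ and with a loss $h|L_\lambda|$ of spatial radius. Iterate from a level $2^k\lambda$ at which the bound is known down to $\lambda$. In (b), start on a compact subcylinder and then exhaust.

By (2.5), the times sum to at most $CH^2/\lambda$. In (b), the radii sum to at most $C(m)\lambda^{-\kappa}$ by (2.6). Finally, the gradient and mass bounds on $x+HL_\lambda B_1$ give $|u|\le CH$. ∎

### 4.2. The flux near the initial time

**Proposition 4.2.** *Let $A$ be normalized and $m\ge1$. Suppose that on $(0,T)\times B_1$,*

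$$
\sup_t\int|u|\le m,\qquad\iint_{\{|u|<k\}}M(\nabla u)\le mk\quad(k>0),
$$

*and that $|u(t)|\le mh_\lambda$ whenever $\lambda\ge m$ and $t\ge mt_\lambda$. Then*

$$
\int_0^T\!\!\int_{B_1}|\sigma_u|\le\omega_m(T),\tag{4.3}
$$

*where $\omega_m$ is nondecreasing and $\omega_m(0+)=0$.*

*Proof.* Take $k=2mh_\lambda$. The set $\{|u|\ge k\}$ lies in $\{t<mt_\lambda\}$, so

$$
|\{M(\nabla u)>\lambda\}|\le\frac{mk}\lambda+\frac{m^2t_\lambda}k\le\frac{Ch_\lambda}\lambda.
$$

On $\{M(\nabla u)\le2\lambda\}$, condition (A2) gives $|\sigma_u|\le C\lambda|L_\lambda|$. Sum over dyadic levels and use (2.6). The integral in (4.3) is at most $C(\lambda T+\lambda^{-\kappa})$ for every $\lambda\ge m$. Take the infimum over $\lambda$. ∎

By (2.8) and Proposition 4.1(a), estimate (4.3) holds for Cauchy solutions, on every unit ball, with a modulus depending only on a bound for the mass. It also holds for Dirichlet solutions with datum $a\in C_c^\infty(\Omega)$, extended by zero. Indeed, their absolute value is bounded by the Cauchy solution with datum $|a|$.

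Blow-up limits may have infinite mass, so we need a larger class. Let $\mathcal G$ consist of the nonnegative regular solutions on $(0,\infty)\times\mathbb R^n$ whose flux is locally integrable up to $t=0$ and which satisfy, as $R\to\infty$,

$$
\int_0^T\!\!\int_{B_R}|\sigma_u|=o(R^{n+2})\quad\text{for every }T,\qquad\mu_u(B_R)=O(R^{n+1}).
$$

Here $\mu_u$ is the **trace**, the vague limit of $u(t)$ as $t\downarrow0$. It exists because the flux is integrable. The class is invariant under (2.4) with $t_0=0$. It contains the nonnegative Cauchy solutions, as (4.3) applied to $u^R(t,x)=R^{-1}u(R^2t,Rx)$ shows.

**Proposition 4.3.** *Let $u_j\in\mathcal G$ correspond to normalized operators, and let $\mu_{u_j}(B_R)\le mR^{n+1}$ for $R\ge1$. There are $T_0>0$ and a modulus $\omega$, depending on $m$, such that*

$$
\int_0^{TR^2}\!\!\int_{B_R}|\sigma_{u_j}|\le\omega(T)R^{n+2}\qquad(T\le T_0,\ R\ge1).\tag{4.4}
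$$

*A subsequence converges as in Lemma 2.2(b) to some $u\in\mathcal G$, and $\mu_{u_j}\to\mu_u$ vaguely.*

*Proof.* Fix $j$ and set

$$
Y(T)=\sup_{R\ge1}R^{-n-2}\int_0^T\!\!\int_{B_R}|\sigma_{u_j}|.
$$

By the definition of $\mathcal G$, $Y$ is continuous and $Y(0)=0$.

Suppose $Y(T)\le1$. For each $R\ge1$, the trace of $u_j^R$ on $B_3$ and the integral of its flux over $(0,T/R^2)\times B_3$ are bounded by $C(m)$. Test its equation with $\psi$ and with $\psi\min\{u_j^R,k\}$, where $\psi\in C_c^\infty(B_3)$ is a cutoff equal to one on $B_2$. Together with Proposition 4.1(b), this verifies the hypotheses of Proposition 4.2. Hence $Y(T)\le\omega(T)$.

Choose $T_0$ with $\omega(T_0)\le\frac12$. By continuity, $Y\le\omega$ on $[0,T_0]$. Applying this conclusion to each $u_j^R$ gives (4.4).

Estimate (4.4) gives local mass bounds on all bounded time intervals. Proposition 4.1(b) and Lemma 2.2(b) then give a convergent subsequence. Finally, (4.4) shows that the traces are attained uniformly in $j$ and that the limit belongs to $\mathcal G$. ∎

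### 4.3. Every point is reached

**Proposition 4.4.** *Let $u\ge0$, $u\not\equiv0$, be a regular solution on $(0,\infty)\times\mathbb R^n$. For every $x_0$ there is $t$ with $u(t,x_0)>0$.*

*Proof.* We use induction on $n$. By comparison and (2.4), it suffices to consider a Cauchy solution $z$ for a normalized operator, whose datum is even, positive on a ball about zero, and zero elsewhere. The set

$$
P=\{x:\ z(t,x)>0\text{ for some }t\}
$$

is open and contains zero. It is symmetric because $A$ is odd. We must show that $P=\mathbb R^n$.

There are structural constants $\tau_0,\eta>0$ with the following property. For any normalized operator, a nonnegative Cauchy solution $Z$ whose datum has mass one and support in $B_1$ satisfies

$$
Z(\tau_0)\ge\eta\quad\text{on some ball }B_\eta(x_*),\quad|x_*|\le2.\tag{4.5}
$$

Indeed, (4.3) gives $\int_{B_2}Z(\tau_0)\ge\frac12$ for small $\tau_0$, and (4.1) bounds $\nabla Z(\tau_0)$. Rescaling $z$ to unit mass with $\lambda\to0$, we see from (4.5) and (2.6) that $P$ contains arbitrarily large balls.

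Take $\lambda_j\to0$, and let $\ell_j$ be the smallest eigenvalue of $L_{\lambda_j}$. Along a subsequence, $G_j=\ell_jL_{\lambda_j}^{-1}$ converges to a matrix $G$ of norm one.

*Claim.* Let $n\ge2$. Suppose $G(P)$ contains closed segments $\Sigma_k$, with midpoints $c_k$ and positive lengths $|\Sigma_k|$, such that $|c_k-Gx_0|/|\Sigma_k|\to0$. Then $x_0\in P$.

Suppose $x_0\notin P$. Choose $\delta_k>0$ with $|c_k-Gx_0|\le\delta_k$ and $|\Sigma_k|/\delta_k\to\infty$. For fixed $k$, choose finitely many $y_i\in P$ whose images $Gy_i$ are $\eta\delta_k/4$-dense in $\Sigma_k$.

By Theorem 3.1(i) for the pair $0\le z$, there is a time $t_*$ at which $z$ is positive a.e. near every $y_i$. Thus $\phi(x)=\min_i z(t_*,y_i+x)$ is positive a.e. near zero. Multiply $\phi$ by a cutoff so that it is supported in $B_{\delta_k}$.

Rescale about $(t_*,x_0)$ with $\lambda=\lambda_j$ and $h=\delta_k/\ell_j$. The rescaled $\phi$ is supported in $B_1$. Its mass is

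$$
(h_{\lambda_j}\ell_j/\delta_k)^{n+1}\int\phi,
$$

which tends to infinity with $j$ by (2.6). The rescaled $z$ initially dominates its translates by $G_j(y_i-x_0)/\delta_k$. Take $j$ large, reduce the mass of the rescaled $\phi$ to one, and apply (4.5) and comparison. The point $x_*$ is the same for all translates.

We obtain nonnegative solutions $z_k$ for normalized operators with $z_k(\cdot,0)=0$. Each satisfies $z_k(\tau_0)\ge\eta$ on the $\eta/2$-neighbourhood of a segment whose midpoint lies in $\overline B_3$. The lengths of these segments tend to infinity.

Rotate the segments to be parallel to $e_1$ and pass to a subsequence. There is a nonzero, nonnegative, compactly supported Lipschitz function $\phi_0$ on $\mathbb R^{n-1}$ such that, for each integer $R$ and all large $k$,

$$
z_k(\tau_0,x_1,x')\ge\phi_0(x')\min\{1,(R-|x_1|)^+\}.
$$

Let $Z_{k,R}\le z_k$ be the Cauchy solution with this datum at time $\tau_0$. These solutions are uniformly bounded and uniformly Lipschitz in $x$. By Lemma 2.2(b), let first $k\to\infty$ along a diagonal subsequence, and then $R\uparrow\infty$.

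The limit $Z$ has datum $\phi_0(x')$ and satisfies $Z(\cdot,0)=0$. It is independent of $x_1$, because $Z_{k,R}(t,x+se_1)\le Z_{k,R'}(t,x)$ for $R'\ge R+|s|$. This contradicts the proposition in dimension $n-1$ and proves the claim.

The set $G(P)$ is open in the range of $G$. Applying the claim to a segment centred at $Gx_0$ shows that $P=G^{-1}(G(P))$. For $n=1$ this identity is trivial.

Suppose $\operatorname{rank}G\ge2$ and $P\ne\mathbb R^n$. Some open ball in $G(P)$ has a boundary point $Gx_0\notin G(P)$. Its chords at depth $s$ below this point have length comparable to $\sqrt s$. Shortening them slightly, we contradict the claim.

Finally, suppose $\operatorname{rank}G=1$. Then $P$ is a union of parallel hyperplanes. If it omits one, it also omits its reflection, and the initial support lies between them. Testing with $z$ restricted to the outside of this slab shows that $z$ vanishes there. This is impossible because $P$ contains arbitrarily large balls. This case also starts the induction. ∎

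### 4.4. Identification of the initial trace of a difference

Let $u,v\in\mathcal G$ solve the same equation. By (2.11), their dissipation is finite on each set $(0,T)\times B_R$. Hence $(u-v)^\pm$ have traces $\nu_\pm$.

**Proposition 4.5.** *The measures $\nu_+$ and $\nu_-$ are mutually singular. In particular, if $\mu_u=\mu_v$, then $u(t)-v(t)\to0$ in $L^1_{\rm loc}$ as $t\downarrow0$.*

*Proof.* Normalize the operator. Suppose $\nu=\nu_+\wedge\nu_-\ne0$, and put $\Gamma=\operatorname{supp}\nu$.

*Step 1: blow-up.* We construct rescalings (2.4) about $(0,x_j)$, with bounded $x_j\in\Gamma$ and parameters $\lambda_j\to\infty$, $h_j>0$, having two properties.

- **(B1)** The rescaled pairs converge to $U,V\in\mathcal G$. The function $U\vee V$ is a solution, and the traces of $(U-V)^\pm$ are not mutually singular.
- **(B2)** If $\Gamma_j$ is the rescaled set $\Gamma$, then $|B_R\setminus\Gamma_j|/h_j\to0$ for every $R$.

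Let $\mathfrak m=\mu_u+\mu_v\ge\nu$. Fix a compact set $\Gamma_0\subset\Gamma$ with $\nu(\Gamma_0)>0$, and let $O$ be its $1$-neighbourhood. For large $\lambda$, write $E(x,h)=x+hL_\lambda\overline B_1$. For $x\in\Gamma_0$, let $h(x)$ be the largest $h\ge0$ such that

$$
\mathfrak m(E(x,h))\ge h^{n+1}\det L_\lambda.
$$

With $r=h|L_\lambda|$, this inequality and (2.6) imply $(\lambda^\kappa r)^{n+1}\le C(1+r)^{n+1}$. Hence $h(x)$ is well defined, and

$$
h(x)|L_\lambda|\le C\lambda^{-\kappa},\qquad h(x)^2/\lambda\le Ct_\lambda.\tag{4.6}
$$

Moreover $h(x)>0$ for $\mathfrak m$-a.e. $x$, since the density of $\mathfrak m$ with respect to Lebesgue measure lies in $(0,\infty]$ at such points. By maximality,

$$
\mathfrak m(E(x,Rh(x)))\le R^{n+1}h(x)^{n+1}\det L_\lambda\qquad(R\ge1),\tag{4.7}
$$

with equality for $R=1$.

We use the following consequence of Besicovitch's covering theorem. Assign to each point $x$ of a set a centred ellipsoid $E_x\subset O$ of the above form. Then any Radon measures $\rho,\pi$ satisfy, in the sense of outer measure,

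$$
\rho\{x:\ \pi(E_x)\ge\varepsilon\rho(E_x)\}\le C_n\pi(O)/\varepsilon.\tag{4.8}
$$

The constant is independent of $\lambda$, since a linear map turns all the ellipsoids into balls.

First take $\rho=\nu$ and $\pi=\mathfrak m$. There is $\theta>0$, independent of $\lambda$, such that

$$
\nu(E(x,h(x)))\ge\theta\,\mathfrak m(E(x,h(x)))\tag{4.9}
$$

outside a subset of $\Gamma_0$ of $\nu$-measure at most $\nu(\Gamma_0)/2$.

Next define a measure on $O$ by

$$
\pi_\lambda(B)=D\big((0,\sqrt{t_\lambda})\times B\big)+\big|B\cap\{0<\operatorname{dist}(\cdot,\Gamma)<\lambda^{-\kappa/2}\}\big|.
$$

Its total mass tends to zero as $\lambda\to\infty$. Choose $R_\lambda\to\infty$ so slowly that $R_\lambda^{n+2}\pi_\lambda(O)$, $R_\lambda\sqrt{t_\lambda}$ and $R_\lambda\lambda^{-\kappa/2}$ tend to zero. Apply (4.8) to the ellipsoids $E(x,R_\lambda h(x))$ with $\rho=\mathfrak m$, $\pi=\pi_\lambda$ and $\varepsilon=R_\lambda^{-n-2}$, and use (4.7). For large $\lambda$ we find $x\in\Gamma_0$ with $h(x)>0$ that satisfies (4.9) and

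$$
\pi_\lambda(E(x,R_\lambda h(x)))\le R_\lambda^{-1}h(x)^{n+1}\det L_\lambda.\tag{4.10}
$$

Rescale at such points with $h=h(x)$, along a sequence $\lambda_j\to\infty$. By (4.7) and Proposition 4.3, a subsequence converges to a pair $U,V\in\mathcal G$. Estimates (4.6) and (4.10) give (B2). They also show that the rescaled dissipation of $(0,R)\times B_R$ tends to zero for every $R$.

Passing to the limit in (2.11), we find that $U\vee V$ is a solution. By (2.11) and (4.4), the rescaled measures $\nu_\pm$ converge to the traces of $(U-V)^\pm$. By (4.9), these traces dominate a common measure of mass at least $\theta$ on $\overline B_1$. This proves (B1).

*Step 2: stationarity.* Replace $(u,v)$ by $(U,V)$, and redefine $\nu$ and $\Gamma$ accordingly. Now $u\vee v$ is a regular solution.

Fix $x_0\in\Gamma$, $t_0>0$ and a neighbourhood of $x_0$. At some time before $t_0$, both $\{v>u\}$ and $\{u>v\}$ meet this neighbourhood in nonempty open sets. Apply Theorem 3.1(i) to the pairs $u\le u\vee v$ and $v\le u\vee v$. The strict inequalities persist a.e. on these open sets for $t>t_0$.

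Theorem 3.1(ii) therefore applies to $u\le u\vee v$. Together with continuity, it gives

$$
u(t,x)=v(t,x)=u(1,x)\qquad(t>0,\ x\in\Gamma).\tag{4.11}
$$

*Step 3: a second blow-up.* Apply Step 1 again, and denote the new limits by $U,V$. By (B1), $U\not\equiv V$ and $U\not\equiv0$.

By (4.11), the rescaled solutions agree on $\Gamma_j$. Since they converge locally uniformly, some fixed ball is disjoint from $\Gamma_j$ for all large $j$. Property (B2) then forces $h_j\to\infty$. Using (4.11) once more,

$$
U(t,0)=\lim_j h_j^{-1}u(1,x_j)=0\qquad\text{for every }t>0.
$$

This contradicts Proposition 4.4. The last assertion of the proposition follows from $\nu_+-\nu_-=\mu_u-\mu_v$. ∎

### 4.5. Main proof

Recall that the total variations of a narrowly convergent sequence of signed measures are bounded and tight [3, Section 8.6].

**Proposition 4.6.** *Let $A_j$ be normalized, and let $a_j,a_j'\in L^1(\Omega)$ converge narrowly to the same measure $\mu$. Let $w_j,w_j'$ be the corresponding solutions in $\Omega$ for $A_j$. Then $\|w_j(t)-w_j'(t)\|_1\to0$ for every $t>0$.*

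*Proof.* By the $L^1$ contraction we may take the data in $C_c^\infty(\Omega)$. It suffices to argue along a subsequence of any given subsequence.

Let $u_j,u_j'$ be the Cauchy solutions with the same data. By (4.1), (4.3) and Lemma 2.2(b), they converge to regular solutions $u,u'$ of one equation, both with trace $\mu$. We claim that

$$
u(t)-u'(t)\to0\quad\text{in }L^1_{\rm loc}\quad\text{as }t\downarrow0.\tag{4.12}
$$

By (2.11) with $v=0$, the functions $u^\pm$ have traces $\mu_\pm$, and $\mu_+-\mu_-=\mu$. Choose $\tau_j\to0$ so slowly that $u_j^\pm(\tau_j)\to\mu_\pm$ vaguely. The Cauchy solutions starting from $u_j^\pm(\tau_j)$ at time $\tau_j$ dominate $u_j^\pm$. The shifts by $\tau_j$ do not change the limit operator.

By Proposition 4.3, these solutions converge to $P_\pm\in\mathcal G$ with traces $\mu_\pm$ and with $P_\pm\ge u^\pm$. Hence $P_\pm(t)-u^\pm(t)\to0$ in $L^1_{\rm loc}$. The functions $(P_+-P_-)^\pm$ therefore have traces $\mu_\pm$. By Proposition 4.5, $\mu_+-\mu_-$ is the Jordan decomposition of $\mu$.

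The analogous solutions $P_\pm'$ for $u'$ thus have the same traces as $P_\pm$. Proposition 4.5 gives $P_\pm(t)-P_\pm'(t)\to0$ in $L^1_{\rm loc}$, and (4.12) follows.

Given $\varepsilon>0$, choose $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\int(1-\psi)(|a_j|+|a_j'|)\le\varepsilon$ for all $j$. By (2.9) and (4.3),

$$
\int\psi\,|w_j-u_j|(s)+\int(1-\psi)|w_j(s)|\le\varepsilon+C_\psi\,\omega(s).\tag{4.13}
$$

The same holds for $w_j'$. For $s<t$, the contraction gives

$$
\limsup_j\|w_j(t)-w_j'(t)\|_1\le\int\psi\,|u-u'|(s)+2\varepsilon+2C_\psi\,\omega(s).
$$

Let $s\to0$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 1.1.* Normalize $A$ by a linear change of variables. On an initial interval of length $s$, the source changes a solution in $L^1$ by at most the integral of $|f|$ over that interval. This tends to zero with $s$, uniformly in the starting time. Proposition 4.6 therefore also holds with the common source $f$ or its time translates.

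*Existence.* Cut off and mollify $\mu$ to obtain $a_j\in C_c^\infty(\Omega)$ with $a_j\to\mu$ narrowly. Proposition 4.6, applied to any two subsequences, shows that $S^f_{0,t}a_j$ is a Cauchy sequence in $L^1$. Its limit satisfies (R1).

By (4.3), the data are attained in distributions uniformly in $j$. By (4.13), the solutions are uniformly tight as $t\downarrow0$. Thus the limit satisfies (R2).

*Uniqueness.* Given two solutions $u,u'$ and $\tau_j\downarrow0$, apply Proposition 4.6 to $A(\tau_j+\cdot,\cdot)$ with data $u(\tau_j)$ and $u'(\tau_j)$. Together with the contraction, it gives $u(t)=u'(t)$ for every $t>0$.

*Contraction and stability.* Approximating $\mu$ and $\mu'$ with the same cutoffs and mollifiers gives the stated inequality. By a diagonal approximation, Proposition 4.6 now extends to measures $a_j,a_j'$. This proves stability with respect to $\mu$. Stability with respect to $f$ follows from the contraction. ∎

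*Proof of Corollary 1.2.* Rescale $u$ and $U$ about $(0,0)$ with $\lambda_j\to0$ and $h=h_{\lambda_j}$. This preserves mass. By (2.6), both sequences of data converge narrowly to $\mu(\mathbb R^N)\delta_0$. Proposition 4.6 for measure data gives $\|u(t_{\lambda_j})-U(t_{\lambda_j})\|_1\to0$. This distance is nonincreasing in time. ∎

## 5. The proof of non-uniqueness

### 5.1. The $N$-function

Put

$$
a=\frac1{N+1}\Big(\frac{N-1}p+\frac1q\Big),\qquad\alpha=\frac1p-a,\qquad\beta=a-\frac1q.
$$

Then $\alpha>0$, and $\beta>0$ exactly when $q/p>N/(N-1)$. Shrinking the interval $[p,q]$, we may assume that $p>2$ and $0<N\beta<\alpha$.

Let $s_k=(2+2\alpha/\beta)^k$, and let $j(k)$ alternate between $1$ and $2$. On $[s_k,s_{k+1})$, put $p_i(s)=q$ if $i=j(k)$, and $p_i(s)=p$ otherwise. For $s<s_0$, use the values at $s_0$. Define

$$
\ell_i(s)=\exp\Big(-\int_0^s\frac{dr}{p_i(r)}\Big),\qquad
\varphi_i\big(1/\ell_i(s)\big)=e^s,\qquad
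M(\xi)=\sum_i\int_0^{|\xi_i|}\varphi_i(r)\frac{dr}r.
$$

Each $\varphi_i(r)/r^p$ is nondecreasing and each $\varphi_i(r)/r^q$ is nonincreasing. Thus $M$ is convex and satisfies (M). Moreover $|\zeta|_{e^s}\simeq\max_i\ell_i(s)|\zeta_i|$.

Up to constants, the height, time and widths associated with unit mass at level $\lambda=e^s$ are

$$
h(s)=e^{as},\qquad t(s)=e^{(2a-1)s},\qquad\rho_i(s)=h(s)\ell_i(s).
$$

Since $2a<1$, large $s$ corresponds to small time. We have $h\prod_i\rho_i=1$. On $(s_k,s_{k+1})$,

$$
(\log\rho_i)'=\beta\quad\text{if }i=j(k),\qquad(\log\rho_i)'=-\alpha\quad\text{otherwise}.\tag{5.1}
$$

Fix any $A$ satisfying (A1), (A2) for this $M$.

### 5.2. Propagation of the support

For a nonnegative Cauchy solution, let $r_i(t)$ be the supremum of $|x_i|$ over its support up to time $t$. For all $H>0$ and all $s$,

$$
\|u(t_0)\|_\infty\le H\quad\Longrightarrow\quad r_i(t_0+H^2e^{-s})\le r_i(t_0)+CH\ell_i(s).\tag{5.2}
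$$

To prove this, compare $u$ with a supersolution depending only on $x_i$. Rescale the one-dimensional equation with $h=H$, $\lambda=e^s$ and $L_\lambda=|e_i|_\lambda$. The derivative of the rescaled flux is at most $\Lambda|\xi|^{p-2}$ for $|\xi|\le1$. With $\gamma=(p-1)/(p-2)$, consider

$$
\bar u=\min\{1,y^\gamma\},\qquad y=\frac{(R+\Lambda t-x)^+}\gamma.
$$

Where $0<y<1$,

$$
\partial_t\bar u=\Lambda y^{\gamma-1}\ge\Lambda|\bar u_x|^{p-2}\bar u_{xx},\qquad\bar u_{xx}\ge0.
$$

The flux is continuous at $y=0$, and the corner at $y=1$ is concave. Thus $\bar u$ is a supersolution. Comparison with $\bar u$ and its reflection gives (5.2).

### 5.3. A family of solutions

Let $Q>1$ be a large constant, fixed below. Choose $k_0$ with $\alpha s_{k_0}\ge2\log Q$. For any $b_{k_0}\in[s_{k_0},s_{k_0+1}/2]$, define

$$
\beta(b_k-s_k)=\alpha(s_k-b_{k-1})-\log Q\qquad(k>k_0).\tag{5.3}
$$

By induction, $b_k\in[s_k,s_{k+1}/2]$. By (5.1),

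$$
\rho_{j(k)}(b_{k-1})=Q\,\rho_{j(k)}(b_k).\tag{5.4}
$$

For $K>k_0$, start a Cauchy solution $u$ at time $t(b_K)$. Choose a nonnegative datum of mass one, bounded by $Ch(b_K)$ and supported in $\prod_i[-\rho_i(b_K),\rho_i(b_K)]$. By (5.2), its support stays compact, so its mass is conserved. Proposition 4.1(a) and the maximum principle give

$$
\|u(t(s))\|_\infty\le Ch(s)\qquad(s\le b_K).\tag{5.5}
$$

We claim that there are constants $C_1,Q$, independent of $K$ and $b_{k_0}$, such that for $k_0\le k\le K$,

$$
r_{j(k)}(t(b_k))\le Q\rho_{j(k)}(b_k),\qquad r_l(t(b_k))\le C_1\rho_l(b_k)\quad(l\ne j(k)).\tag{5.6}
$$

This holds for $k=K$. Assume it for some $k>k_0$, and write $j=j(k)$, $i=j(k-1)$. We prove it for $k-1$.

*The directions $l\ne i$.* By (5.2) and (5.5), $r_l$ increases by at most $C\rho_l(s)$ between the times $t(s+1)$ and $t(s)$. By (5.1), these increments form geometric sums. For $l\ge3$, summing from the initial time gives $r_l(t(s))\le C\rho_l(s)$. For $l=j$, summing over $[b_{k-1},b_k]$ and using (5.4) gives

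$$
r_j(t(b_{k-1}))\le Q\rho_j(b_k)+C\rho_j(b_{k-1})=(1+C)\rho_j(b_{k-1}).
$$

These constants do not depend on $C_1$ or $Q$. They fix $C_1$.

*The direction $i$.* By (5.5) and (5.6), the function $\sup_{x_j}u(t(b_k),\cdot)$ has integral at most $C/\rho_j(b_k)$ over $\mathbb R^{N-1}$. Compare $u$ with the solution, independent of $x_j$, that has this datum. In dimension $N-1$, the height $H$ in Proposition 4.1(a) is comparable to

$$
h(s)\big(\rho_j(s)/\rho_j(b_k)\big)^{1/N}.
$$

For $s\in[b_{k-1},b_k]$, set

$$
\vartheta(s)=\min\Big\{1,\big(\rho_j(s)/\rho_j(b_k)\big)^{1/N}\Big\},\qquad\tau(s)=\vartheta(s)^2t(s).
$$

At both endpoints $\vartheta=1$. The derivatives of $\log(\vartheta h)$ and $\log\tau$ are bounded, and

$$
(\log\tau)'\le2a-1+\frac{2\beta}N=\frac{2(N-1)}{pN}-1<0.
$$

The lower-dimensional estimate and (5.5) give $u\le C\vartheta(s)h(s)$ for times at least $C\tau(s)$. Shift $s$ by a bounded amount, and use (5.5) when $s$ is within that amount of $b_k$. We obtain

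$$
\|u(\tau(s))\|_\infty\le C\vartheta(s)h(s).
$$

Since $\tau=(\vartheta h)^2e^{-s}$, estimate (5.2) shows that $r_i$ increases by at most $C\vartheta(s)\rho_i(s)$ between $\tau(s+1)$ and $\tau(s)$.

Let $s_*=b_{k-1}+\alpha^{-1}\log Q\le s_k$. The derivative of $\log(\vartheta\rho_i)$ equals

$$
\beta>0\ \text{ on }(b_{k-1},s_*),\qquad
\beta-\frac\alpha N<0\ \text{ on }(s_*,s_k),\qquad
\frac\beta N-\alpha<0\ \text{ on }(s_k,b_k).
$$

The maximum of $\vartheta\rho_i$ is therefore $\rho_i(s_*)=Q^{\beta/\alpha}\rho_i(b_{k-1})$. Summing the increments and adding the initial bound from (5.6) gives

$$
r_i(t(b_{k-1}))\le CQ^{\beta/\alpha}\rho_i(b_{k-1}),
$$

with $C$ independent of $Q$. As $\beta<\alpha$, we can fix $Q$ so that $CQ^{\beta/\alpha}\le Q$. This proves (5.6).

### 5.4. Conclusion

*Proof of Theorem 1.3.* Let $K\to\infty$. By Proposition 4.1(a), Lemma 2.2(b) and (5.6), a subsequence converges uniformly and in $L^1$ at each time in $(0,t(b_{k_0})]$. The limit is nonnegative, Lipschitz in $x$, and of mass one. It satisfies (R1), (5.5), and (5.6) for all $k\ge k_0$.

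Its support shrinks to the origin. Indeed, put $d_k=\rho_{j(k)}(b_k)$. By (5.1) and (5.4),

$$
Qd_kd_{k+1}=\rho_1(b_k)\rho_2(b_k)=e^{-(\alpha-\beta)b_k}.
$$

Hence $d_{k+2}/d_k=e^{-(\alpha-\beta)(b_{k+1}-b_k)}\to0$, and so $d_k\to0$. The first two widths in (5.6) are bounded by $Qd_k$ and $C_1Qd_{k+1}$. The others are bounded by $C_1e^{-\alpha b_k}$. Thus (R2) holds with $\mu=\delta_0$. For small times the support lies in $\Omega$, and we continue the solution by the evolution in $\Omega$.

Now take two different parameters $b_{k_0},b_{k_0}'$, with solutions $u,u'$. By (5.3),

$$
|b_k-b_k'|=(\alpha/\beta)^{k-k_0}|b_{k_0}-b_{k_0}'|\longrightarrow\infty.
$$

Fix a large $k$, put $j=j(k)$, and exchange the solutions if necessary so that $b_k'<b_k$. At time $t(b_k)<t(b_k')$, the solution $u'$ is supported in the slab $|x_j|\le Q\rho_j(b_k')$. By (5.5) and (5.6), the mass of $u$ in this slab is at most

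$$
CQ\,\rho_j(b_k')/\rho_j(b_k)=CQe^{-\beta|b_k-b_k'|}.
$$

Thus $\|u-u'\|_1\to2$ along a sequence of times tending to zero. By the $L^1$ contraction, this is the full limit as $t\downarrow0$. Different parameters therefore give different solutions. ∎

**Remark 5.1 (The endpoint).** Let $p>2$, $q=pN/(N-1)$ and $M=|\xi_1|^q+\sum_{l\ge2}|\xi_l|^p$. Then $\beta=0$ and $\rho_1\equiv1$. A nonnegative solution on $\mathbb R^N$ with datum $\delta_0$ would be an $L^1$ limit of Cauchy solutions started at times $\tau\to0$ from data supported in shrinking balls.

By (4.1) and (5.2), at time $t(s)$ it would be bounded by $Ch(s)$ and supported in $\{|x_l|\le C\rho_l(s),\ l\ge2\}$. Its $x_1$-marginal would then have density at most $C$ at all times, which contradicts (R2). So the inequality in (1.2) must be strict for $p>2$.

## Appendix. An operator for every $N$-function

**Lemma A.1.** *If $M$ satisfies* (M), *there is an even, strictly convex $\Phi\in C^1(\mathbb R^N)\cap C^2(\mathbb R^N\setminus\{0\})$ with $\Phi\simeq M$ such that $A=\nabla\Phi$ satisfies* (A1), (A2).

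*Proof.* Choose a smooth, radial, convex $g$ that vanishes near zero and has bounded gradient. Require $D^2g(z)>0$ for $|z|\ge1$ and $|D^2g(z)|\le C/(1+|z|)$. Set

$$
\Phi(\xi)=\sum_{k\in\mathbb Z}2^kg(L_{2^k}\xi).
$$

By (2.1), the series converges in $C^1_{\rm loc}$. Fix $\xi\ne0$ and let $\lambda=M(\xi)$. The terms with $2^k>C\lambda$ vanish near $\xi$. The second derivative of any other term in direction $\zeta$ is at most

$$
\frac{C\|\zeta\|_{2^k}^2}{1+|\xi|_{2^k}}\le C(2^k/\lambda)^{1/q}\|\zeta\|_\lambda^2.
$$

For the term with $2^k\le\lambda<2^{k+1}$, it is at least $c\|\zeta\|_\lambda^2$, because $1\le|L_{2^k}\xi|\le2\sqrt N$. Hence

$$
D^2\Phi(\xi)\zeta\cdot\zeta\simeq\|\zeta\|_{M(\xi)}^2.
$$

Now let $\lambda=\max\{M(\xi),M(\eta)\}$. On the segment $[\xi,\eta]$ we have $M\le\lambda$, and $M\ge2^{-q}\lambda$ on a quarter of it. Integration along the segment gives (A2), by (2.1) and the Cauchy–Schwarz inequality. Integration along rays gives $\Phi\simeq M$. ∎

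## References

1. A. Alberico, I. Chlebicka, A. Cianchi, A. Zatorska-Goldstein, *Fully anisotropic elliptic problems with minimally integrable data*, arXiv:1903.00751.
2. L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989).
3. V. I. Bogachev, *Measure Theory*, Vol. II, Springer, 2007.
4. M. Bulíček, P. Gwiazda, J. Skrzeczkowski, *Parabolic equations in Musielak–Orlicz spaces with discontinuous in time N-function*, arXiv:1911.10826.
5. I. Chlebicka, P. Gwiazda, A. Zatorska-Goldstein, *Renormalized solutions to parabolic equations in time and space dependent anisotropic Musielak–Orlicz spaces in absence of Lavrentiev's phenomenon*, arXiv:1807.06464.
6. I. Chlebicka, P. Nayar, *Essentially fully anisotropic Orlicz functions and uniqueness to measure data problem*, arXiv:2008.02227.
7. S. Ciani, S. Mosconi, V. Vespri, *Parabolic Harnack estimates for anisotropic slow diffusion*, arXiv:2012.09685.
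8. L. Damascelli, B. Sciunzi, *Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of m-Laplace equations*, Calc. Var. Partial Differential Equations 25 (2006).
9. C. De Filippis, T. Kuusi, G. Mingione, *SOLA are unique*, arXiv:2612.27173.
10. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
11. E. DiBenedetto, M. A. Herrero, *On the Cauchy problem and initial traces for a degenerate parabolic equation*, Trans. Amer. Math. Soc. 314 (1989).
12. F. Feo, J. L. Vázquez, B. Volzone, *Anisotropic p-Laplacian evolution of fast diffusion type*, arXiv:2105.03981.
13. T. Hara, *Uniqueness of renormalized solutions to the p-Laplace equation with measure data*, arXiv:2612.27972.
14. S. Kamin, J. L. Vázquez, *Fundamental solutions and asymptotic behaviour for the p-Laplacian equation*, Rev. Mat. Iberoamericana 4 (1988).
15. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
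16. Ph. Laurençot, *A remark on the uniqueness of fundamental solutions to the p-Laplacian equation, p > 2*, Portugal. Math. 55 (1998), 385–389.
17. Y. Li, C. Zhang, *Renormalized and entropy solutions to the general nonlinear parabolic equations in Musielak–Orlicz spaces*, arXiv:2411.01828.
18. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
19. J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964).
20. M. Pierre, *Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure*, Nonlinear Anal. 6 (1982), 175–187.
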